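\documentclass{elsarticle}
\usepackage{a4wide,amsmath,amssymb}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\ff}{\boldsymbol f}
\newcommand{\bg}{\boldsymbol g}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\tnorm}[1]{|\!|\!|#1|\!|\!|}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{cor}{Corollary}[section]
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\Box$\par\medskip}

\begin{document}
\begin{frontmatter}
\title{Fourier spectral method for unfitted approximation of elliptic problems and incompressible flow: a least squares approach}
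\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Fourier collocation method for elliptic systems, including the Stokes system, on a Lipschitz domain placed in a periodic box in $\IR^d$. The data are sampled only at the grid points in the domain and at points where the boundary crosses the grid lines. A discrete extension operator, bounded in all Sobolev norms and applied by FFT, is used both to measure the residual and to determine the solution outside the domain. For a fixed oversampling ratio we prove that the diagonally scaled system has a condition number that is bounded independently of the degree $N$ and of the position of the boundary in the grid. The $H^1$-error is $O(N^{-s})$ for solutions in $H^{s+1}$, for every $s>d/2-1$, and $O(\exp(-cN^\beta))$ for analytic solutions. The system is solved to tolerance $\epsilon$ in $O(N^d\log^2N\log(1/\epsilon))$ operations. Nonsingular solutions of the stationary Navier--Stokes equations are also treated.
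\end{abstract}
\end{frontmatter}

\section{Introduction}

We study Fourier spectral methods for elliptic boundary value problems on a domain $\Omega$ that is placed in a periodic box with no regard to the grid. For periodic problems these methods have an order of convergence limited only by the smoothness of the solution, a linear system that is well conditioned after diagonal scaling, and a cost close to that of the FFT. Our goal is to keep all three properties on a general domain. The difficulty is that trigonometric polynomials are highly redundant on $\Omega$. The redundancy can be removed by prescribing the equation in the rest of the box, as in volume penalization \cite{ABF99} or the immersed boundary method \cite{Pe02}. The extended solution is then not smooth, and the convergence is of low order. If the redundancy is kept, smooth functions are approximated very well, but the collocation matrix is exponentially ill-conditioned \cite{MH18}.

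High order embedding methods are a long-standing challenge, see the discussion in \cite{QG21}. Smooth extensions of the solution were used in \cite{SGT16,SGT17}, giving methods of a chosen finite order with a dense system on the boundary. For related approaches we refer to \cite{BL10,QG21}. Spectral convergence has been reported for the embedding methods of \cite{Lui09,AG21,QNG21,GS21}, and the last of these contains an error analysis for the Poisson equation. The accuracy that direct solvers attain for the ill-conditioned collocation systems was recently analysed in \cite{Wu26}. The fast algorithms for redundant systems in \cite{MH18} (Fourier approximation) and \cite{ZH23} (boundary value problems with radial basis functions) have a cost that is essentially quadratic in the number of unknowns in two dimensions. For constant coefficients, fast and accurate solvers are obtained by combining a periodic solver with a boundary integral equation \cite{FLT18,St22,EFJ22,BY26}. These need a fundamental solution and a separate discretization of the boundary. Closest in spirit to the present work are the wavelet least squares methods of \cite{DKS02} and the smoothness preserving fictitious domain method of \cite{Mo06}, whose order is limited by that of the wavelets. To our knowledge, no Fourier method has been proved to have all three properties, even for the Poisson equation on a general smooth planar domain.

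Below we give such a method, for Lipschitz domains in any dimension and for systems with variable coefficients. The main tool is a projection $E$ on grid functions that reads only the values in $\Omega$, leaves them unchanged, and is bounded in every Sobolev norm uniformly in the grid size. It is a lattice version of the universal extension operator of Rychkov \cite{Ry99}. We apply $E$ to the residual, which gives a computable norm of negative order as required in least squares methods \cite{BLP97,DKS02}. We also penalize the difference between the unknown and its extension, a device known from unfitted finite element methods \cite{BNV22}. This removes the redundancy without destroying smoothness. The boundary condition is imposed by a separate term, and stability follows once the grid is finer than the shortest wavelength by a fixed factor. The main results are Theorem \ref{thm:stab} (conditioning), Theorem \ref{thm:error} with Corollary \ref{cor:spectral} (convergence), and Theorem \ref{thm:cost} (cost).

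\section{Model problem: an elliptic system with pressure}\label{sec:model}

Let $\Omega\subset\IR^d$, $d\ge2$, be a connected Lipschitz domain with boundary $\Gamma$ and $\bar\Omega\subset(0,1)^d$. We regard it as a subset of the torus $\IT=\IR^d/\IZ^d$. We seek $(\bu,p)\in[H^1(\Omega)]^d\times L^2(\Omega)$ such that
\begin{equation}\label{eq:model}
\begin{array}{rcl}
\mcL\bu+\nabla p&=&\ff\ \mbox{ in }\Omega,\\
\nabla\cdot\bu&=&0\ \mbox{ in }\Omega,\\
\bu&=&\bg\ \mbox{ on }\Gamma,
\end{array}
\qquad \ell(p)=0.
\end{equation}
Here $\mcL=\sum_{|\alpha|\le2}A_\alpha\partial^\alpha$ has matrix coefficients in $C^\infty(\IT)$, and $\ell(p)$ is the mean of $p$ over a fixed cube in $\Omega$ with sides parallel to the axes. We suppose that the data are such that a solution exists. The only property of the equations that we use is the following.

\begin{assumption}\label{ass:wp}
For all $(\bv,q)\in[H^1(\Omega)]^d\times L^2(\Omega)$,
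\begin{equation}\label{eq:wp}
\|\bv\|_{H^1(\Omega)}+\|q\|_{L^2(\Omega)}\lesssim\|\mcL\bv+\nabla q\|_{H^{-1}(\Omega)}+\|\nabla\cdot\bv\|_{L^2(\Omega)}+\|\bv\|_{H^{1/2}(\Gamma)}+|\ell(q)|.
\end{equation}
\end{assumption}

This holds for the Stokes system, $\mcL=-\Delta$, and more generally when $\mcL$ is coercive on $[H^1_0(\Omega)]^d$. One lifts the boundary values and applies the inf-sup condition for the divergence \cite[Chapter I]{GR86}. Deleting $p$, $\ell$ and the divergence constraint throughout the paper gives the same results for any well-posed second order Dirichlet problem with smooth coefficients. Examples are the Poisson and Lam\'e equations, and the Helmholtz equation away from its eigenvalues.

With $\jp k=(1+|k|^2)^{1/2}$, the norm of $H^t(\IT)$ is $\|z\|_t^2=\sum_{k\in\IZ^d}\jp k^{2t}|\hat z_k|^2$. The space $H^t(\Omega)$ consists of the restrictions to $\Omega$ and carries the quotient norm. On $\Gamma$ we use the Slobodeckij norm.

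We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of the discretization, and $a\sim b$ if $a\lesssim b\lesssim a$. Constants that also depend on a regularity index $s$ are denoted by $K_s$. We call $K_s$ \emph{moderate} if $K_s\le(Cs)^{Cs}$ for $s\ge d$, and we call $z$ a \emph{Gevrey function} if $\|z\|_s$ is moderate. All cutoff functions are chosen to be Gevrey functions. Every $K_s$ below is bounded by a product of a fixed number of factors, each of the form $(Cs)^{Cs}$ or a Sobolev norm of order $s+C$ of a cutoff function or a coefficient. Hence every $K_s$ is moderate when the $A_\alpha$ are Gevrey functions. This is used only in Corollary \ref{cor:spectral}.

\section{The approximation space}\label{sec:space}

Let $V_N$ be the space of real trigonometric polynomials with frequencies $|k|_\infty\le N$, and let $P_N$ be the $L^2$-projection onto $V_N$. For an odd integer $M=2n+1$ with $n\ge2N$ we set
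\[
h=1/M,\qquad J=\lceil\log_2M\rceil,\qquad G_h=h\IZ^d/\IZ^d,\qquad\Omega_h=G_h\cap\Omega.
\]
Functions on $G_h$ are identified with their interpolants in $V_n$, so that $\|w\|_0^2=h^d\sum_{x\in G_h}|w(x)|^2$. The interpolation operator is denoted by $I_h$. Scalar operators act on vectors componentwise. We define
\[
Z_h:=\{w\in V_n:\ w=0\mbox{ on }\Omega_h\}.
\]

\subsection{Interpolants and approximation estimates}

For $t\le r$ and $v\in V_N$ we have
\begin{equation}\label{eq:jackson}
\|z-P_Nz\|_t\le N^{t-r}\|z\|_r,\qquad\|v\|_r\le(CN)^{r-t}\|v\|_t.
\end{equation}
The coefficient of $I_hz$ at the frequency $k$ is $\sum_{l\in\IZ^d}\hat z_{k+lM}$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{eq:interp}
\|z-I_hz\|_0\le K_rh^r\|z\|_r,\qquad r>d/2.
\end{equation}
Multiplication by $e^{2\pi ik\cdot x}$, with or without subsequent interpolation, moves each frequency $k'$ to a frequency $k''$ with $\jp{k''}/\jp{k'}$ between $(2\jp k)^{-1}$ and $2\jp k$. Expanding a fixed smooth function $\theta$ in its Fourier series, we obtain
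\begin{equation}\label{eq:mult}
\|\theta z\|_t\le K_{|t|}\|z\|_t,\qquad\|I_h(\theta w)\|_t\le K_{|t|}\|w\|_t,\qquad t\in\IR,\ w\in V_n.
\end{equation}
We also have
\begin{equation}\label{eq:alias}
\|\mcL\bv-I_h\mcL\bv\|_0\le K_rh^r\|\bv\|_1,\qquad r\ge0,\ \bv\in[V_N]^d.
\end{equation}
Indeed, the left hand side vanishes if $A_\alpha$ is replaced by $P_{n-N}A_\alpha$. The difference of these two functions is bounded uniformly by $K_rh^{r+1}$, and $\|\bv\|_2\lesssim h^{-1}\|\bv\|_1$.

\subsection{A discrete extension operator}

Each point of $\bar\Omega$ has a neighbourhood in which short translations, with directions in some open convex cone, map points of $\Omega$ into $\Omega$. Every such cone contains a basis of $\IZ^d$. To find one, take a primitive vector in the cone, complete it to a basis, and add a large multiple of it to the other basis vectors.

By compactness there are $\delta\in(0,1)$, finitely many cutoff functions $\theta_i$ with $\sum_i\theta_i=1$ on $\bar\Omega$, and matrices $B_i\in GL_d(\IZ)$ such that the sets $C_i:=B_i[0,\delta]^d$ satisfy
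\begin{equation}\label{eq:cone}
x\in\operatorname{supp}\theta_i,\quad y\in(x+C_i)\cap\Omega\quad\Longrightarrow\quad y+C_i\subset\Omega.
\end{equation}
The case $y=x\in\Omega$ is included. We denote the columns of $B_i$ by $b_{i,1},\dots,b_{i,d}$. None of these objects depends on the grid.

Next we define one-sided filters, using the generating function technique of convolution quadrature \cite{Lu88}. Let
\begin{equation}\label{eq:gen}
A(z):=\frac1{1+\exp(z^{1/2}-z^{-1/2})},\qquad A\big(2^{-j}M(1-y)\big)=\sum_{\nu\ge0}a_{j,\nu}y^\nu\quad(|y|<1).
\end{equation}
Fix a real cutoff function $\zeta$ supported in $(-\delta/2,\delta/2)$ with $\zeta(0)=1$. For $0\le j<J$ and $|k|_\infty\le n$ set
\[
\alpha_j(\xi):=\sum_{\nu\ge0}\zeta(\nu h)a_{j,\nu}e^{i\nu\xi},\qquad S_{i,j}(k):=\prod_{e=1}^d\alpha_j(2\pi h\,k\cdot b_{i,e}),
\]
and let $S_{i,J}:=1$ and $S_{i,-1}:=0$. We use the same letter for a symbol and for the corresponding Fourier multiplier on $V_n$. Thus $(S_{i,j}w)(x)$ is a combination of the values of $w$ at the grid points in $x+\frac12C_i$.

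Following \cite{Ry99}, we define for $0\le j\le J$
\[
\Phi_{i,j}:=S_{i,j}-S_{i,j-1},\qquad\Psi_{i,j}:=\psi(S_{i,j},S_{i,j-1}),\qquad\psi(a,b):=3(a+b)-2(a^2+ab+b^2).
\]
Since $(a-b)\psi(a,b)=(3a^2-2a^3)-(3b^2-2b^3)$, we have the telescoping sum
\begin{equation}\label{eq:calderon}
\sum_{j=0}^J\Psi_{i,j}\Phi_{i,j}=I.
\end{equation}
In the appendix we show that, for all integers $m\ge0$ and $|k|_\infty\le n$,
\begin{equation}\label{eq:symbol}
|\Phi_{i,j}(k)|+|\Psi_{i,j}(k)|\le K_m\,\varepsilon_j(k)^m,\qquad\varepsilon_j(k):=\min\{2^{-j}\jp k,\,2^j\jp k^{-1}\}.
\end{equation}
Let $\chi$ denote multiplication of grid functions by the indicator function of $\Omega_h$. The extension operator $E:V_n\to V_n$ is
\begin{equation}\label{eq:E}
Ew:=\sum_iI_h\Big(\theta_i\sum_{j=0}^J\Psi_{i,j}\,\chi\,\Phi_{i,j}w\Big).
\end{equation}

\begin{prop}\label{prop:E}
For all $w\in V_n$ we have $Ew=w$ on $\Omega_h$, and $Ew=0$ if $w\in Z_h$. In particular $E^2=E$. Moreover,
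\begin{equation}\label{eq:Ebound}
\|Ew\|_t\le K_{|t|}\|w\|_t\qquad\mbox{for all }t\in\IR.
\end{equation}
\end{prop}
\begin{proof}
The stencils of $\Phi_{i,j}$ and $\Psi_{i,j}$ are contained in $C_i$. Let $x\in\operatorname{supp}\theta_i$ be a grid point. If $x\in\Omega_h$, then $x+C_i\subset\Omega$, so $\chi$ may be omitted when the $i$th term of \eqref{eq:E} is evaluated at $x$. Hence $Ew(x)=w(x)$ by \eqref{eq:calderon}. If $w\in Z_h$, then \eqref{eq:cone} shows that $\Phi_{i,j}w$ vanishes on $(x+C_i)\cap\Omega_h$. Hence $Ew=0$.

For the bound we fix $i$ and omit it from the notation. By \eqref{eq:symbol} with $m=\lceil|t|\rceil+1$,
\[
\jp k^t|\Psi_j(k)|\le K_{|t|}2^{jt}\varepsilon_j(k),\qquad2^{jt}|\Phi_j(k)|\le K_{|t|}\jp k^t\varepsilon_j(k),
\]
and $\sum_j\varepsilon_j(k)\le4$. We apply the Cauchy--Schwarz inequality in $j$ and use $\|\chi y\|_0\le\|y\|_0$ to get
\[
\Big\|\sum_j\Psi_j\chi\Phi_jw\Big\|_t^2\le4K_{|t|}^2\sum_j2^{2jt}\|\Phi_jw\|_0^2\le16K_{|t|}^4\|w\|_t^2.
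\]
An application of \eqref{eq:mult} completes the proof.
\end{proof}

The kernel of $E$ is $Z_h$, whereas Assumption \ref{ass:wp} disregards functions that vanish in all of $\Omega$. The next result, proved in the appendix, shows that these two classes are close to every order.

\begin{prop}\label{prop:close}
Let $r\ge-1$.
\begin{enumerate}
\item[(i)] For each $w\in Z_h$ there is $z\in H^r(\IT)$, vanishing in $\Omega$, such that
\[
\|w-z\|_t\le K_rh^{r-t}\|w\|_r\qquad\mbox{for }-1\le t\le r.
\]
\item[(ii)] For each $z\in H^r(\IT)$ vanishing in $\Omega$ there is $w\in Z_h$ such that
\[
\|w-z\|_t\le K_rh^{r-t}\|z\|_r\qquad\mbox{for }-1\le t\le r.
\]
\end{enumerate}
\end{prop}

\subsection{A discrete norm on the boundary}

On each grid edge with exactly one endpoint in $\Omega$ we choose one point of $\Gamma$. Let $X$ be the family of these points, with repetitions allowed. Since $\Gamma$ is Lipschitz, there are $R\ge1$ and $h_0>0$ such that the following holds for $h\le h_0$.
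\begin{itemize}
\item Every point of $\Gamma$ is at distance less than $Rh$ from $X$, because there are grid points on both sides of $\Gamma$ within distance $O(h)$.
\item A ball of radius $\rho\ge h$ contains $O((\rho/h)^{d-1})$ points of $X$.
\end{itemize}
From now on $h\le h_0$. Let $\mathcal D_j$ be the set of half-open dyadic cubes of side $2^{-j}$, and let $3Q$ be the concentric triple of $Q$. We define
\begin{equation}\label{eq:Xnorm}
|v|_X^2:=h^{d-1}\sum_{x\in X}|v(x)|^2+h^{2d-2}\sum_{j=0}^J2^{jd}\sum_{Q\in\mathcal D_j}\ \sum_{x,x'\in X\cap3Q}|v(x)-v(x')|^2.
\end{equation}
A pair $x,x'$ occurs at most $3^d$ times on level $j$. It occurs if $|x-x'|_\infty\le2^{-j}$, and it does not occur if $|x-x'|_\infty>3\cdot2^{-j}$. Therefore
\begin{equation}\label{eq:Xequiv}
|v|_X^2\sim h^{d-1}\sum_{x\in X}|v(x)|^2+h^{2d-2}\sum_{x,x'\in X}\frac{|v(x)-v(x')|^2}{(|x-x'|+h)^d}.
\end{equation}

\section{Least squares discretization of the model problem}\label{sec:disc}

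We use the space $W_N:=[V_N]^d\times V_N$ with the norm
\[
\tnorm{\bv,q}^2:=\|\bv\|_1^2+\|q\|_0^2,
\]
which is taken over the whole box. Let $L_h(\bv,q):=I_h\mcL\bv+\nabla q$, and let $\ff_h$ be the grid function that equals $\ff$ on $\Omega_h$ and zero elsewhere. The method reads: find $(\bu_N,p_N)\in W_N$ minimizing
\begin{equation}\label{eq:method}
\begin{aligned}
\mathcal J(\bv,q):={}&\|E(L_h(\bv,q)-\ff_h)\|_{-1}^2+\|E\nabla\cdot\bv\|_0^2+|\bv-\bg|_X^2+\ell(q)^2\\
&+\|\bv-E\bv\|_1^2+\|q-Eq\|_0^2.
\end{aligned}
\end{equation}
We write $\mathcal J(\bv,q)=\|\mcA(\bv,q)-b\|_Y^2$, where
\[
\mcA(\bv,q):=\big(EL_h(\bv,q),\ E\nabla\cdot\bv,\ \bv|_X,\ \ell(q),\ \bv-E\bv,\ q-Eq\big),
\]
$b:=(E\ff_h,0,\bg|_X,0,0,0)$, and $Y$ is the product space with the six norms in \eqref{eq:method}.

\begin{rem}(Geometric information)
The method needs the set $\Omega_h$, the points $X$, the fixed covering in \eqref{eq:cone} and the cube defining $\ell$. It uses no normals and no quadrature on $\Omega$ or $\Gamma$. By Proposition \ref{prop:E}, the values of the coefficients outside $\Omega_h$ have no influence. No parameter depends on the regularity of the solution.
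\end{rem}

\begin{rem}(Stabilization)
The last two terms in \eqref{eq:method} play the part of a ghost penalty \cite{Bu10,BNV22}. They vanish on the range of $E$. By \eqref{eq:Ebound}, this range contains a smooth extension of the samples of any smooth function, so the penalty does not limit the order.
\end{rem}

\section{Stability and error analysis}\label{sec:analysis}

\subsection{Comparison of discrete and continuous norms}

We first relate each term of \eqref{eq:method} to a norm on $\Omega$ or $\Gamma$, up to a remainder that is small when $hN$ is small.

\begin{prop}\label{prop:bulk}
For all $w\in V_n$,
\begin{align}
\|w\|_{H^t(\Omega)}&\lesssim\|Ew\|_t+h\|w\|_{t+1},&&t=-1,0,\label{eq:bulk1}\\
\|Ew\|_t&\lesssim\|w\|_{H^t(\Omega)}+h\|w\|_{t+1},&&t=0,1.\label{eq:bulk2}
\end{align}
\end{prop}
\begin{proof}
We have $w-Ew\in Z_h$ and $\|w-Ew\|_{t+1}\lesssim\|w\|_{t+1}$. Proposition \ref{prop:close}(i) gives a function $z$ vanishing in $\Omega$ with $\|w-Ew-z\|_t\lesssim h\|w\|_{t+1}$. Since $\|w\|_{H^t(\Omega)}\le\|w-z\|_t$, we obtain \eqref{eq:bulk1}.

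Stein's extension operator \cite[Chapter VI]{St70}, followed by a cutoff and periodization, gives an extension $w^e$ of $w|_\Omega$ with $\|w^e\|_r\lesssim\|w\|_{H^r(\Omega)}$ for $r=0,1,2$ simultaneously. The function $w-w^e$ vanishes in $\Omega$. By Proposition \ref{prop:close}(ii) there is $w'\in Z_h$ with $\|w-w^e-w'\|_t\lesssim h\|w\|_{t+1}$. Then
\[
\|Ew\|_t=\|E(w-w')\|_t\lesssim\|w^e\|_t+h\|w\|_{t+1},
\]
which proves \eqref{eq:bulk2}.
\end{proof}

\begin{prop}\label{prop:bdry}
For all $v\in V_N$,
\begin{equation}\label{eq:bdry1}
|v|_X\lesssim\|v\|_1,\qquad\|v\|_{H^{1/2}(\Gamma)}\lesssim|v|_X+(hN)^{1/2}\|v\|_1.
\end{equation}
For $d/2<t\le d$ and $z\in H^t(\IT)$,
\begin{equation}\label{eq:bdry2}
|z|_X\le K_t\,h^{-1}\big(\|z\|_0+h^t\|z\|_t\big).
\end{equation}
\end{prop}
\begin{proof}
Let $D(y):=\sup_{|y'-y|\le Rh}|\nabla v(y')|$. We divide the box into cubes $Q$ of side $1/N$ and let $Q'$ be the $R/N$-neighbourhood of $Q$. The surface measure of $\Gamma\cap Q$ is $O(N^{1-d})$. The scaled Sobolev inequality on $Q'$ and \eqref{eq:jackson} give
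\begin{equation}\label{eq:D}
\|D\|_{L^2(\Gamma)}^2\lesssim N\sum_Q\sum_{|\alpha|\le d}N^{-2|\alpha|}\|\partial^\alpha\nabla v\|_{L^2(Q')}^2\lesssim N\|v\|_1^2.
\end{equation}
Introduce the truncated norm
\[
[v]^2:=\|v\|_{L^2(\Gamma)}^2+\int_\Gamma\int_\Gamma\frac{|v(y)-v(y')|^2}{(|y-y'|+h)^d}\,\mbox{d}s(y)\,\mbox{d}s(y').
\]
For $|y-y'|<h$ we have $|v(y)-v(y')|\le D(y)|y-y'|$. Hence
\[
[v]^2\le\|v\|_{H^{1/2}(\Gamma)}^2\lesssim[v]^2+h\|D\|_{L^2(\Gamma)}^2.
\]
The patches $\Gamma_x:=\Gamma\cap B(x,Rh)$, $x\in X$, have measure $\sim h^{d-1}$ and cover $\Gamma$ with bounded overlap. For $y\in\Gamma_x$ and $y'\in\Gamma_{x'}$ we have
\[
|v(y)-v(x)|\le RhD(y),\qquad|y-y'|+h\sim|x-x'|+h.
\]
We split the integrals in $[v]^2$ over the patches and compare with \eqref{eq:Xequiv}. Using $\int_\Gamma(|y-y'|+h)^{-d}\,\mbox{d}s(y')\lesssim h^{-1}$, we find
\[
[v]^2\lesssim|v|_X^2+h\|D\|_{L^2(\Gamma)}^2,\qquad|v|_X^2\lesssim[v]^2+h\|D\|_{L^2(\Gamma)}^2.
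\]
Now \eqref{eq:bdry1} follows from \eqref{eq:D} and the trace theorem.

Finally, $\sum_{x'\in X}(|x-x'|+h)^{-d}\lesssim h^{-d}$, so \eqref{eq:Xequiv} gives $|z|_X^2\lesssim h^{d-2}\sum_{x\in X}|z(x)|^2$. The scaled Sobolev inequality on the balls $B(x,h)$, which have bounded overlap, yields \eqref{eq:bdry2}.
\end{proof}

\subsection{The global stability estimate}

\begin{thm}\label{thm:stab}
Let Assumption \ref{ass:wp} hold. There is a constant $\kappa_0$ such that, for all $N\ge1$ and all odd $M\ge\kappa_0N$,
\begin{equation}\label{eq:stab}
\|\mcA(\bv,q)\|_Y\sim\tnorm{\bv,q}\qquad\mbox{for all }(\bv,q)\in W_N.
\end{equation}
In particular \eqref{eq:method} has a unique minimizer.
\end{thm}
\begin{proof}
We take $\kappa_0\ge\max\{5,1/h_0\}$, so that $n\ge2N$ and $h\le h_0$. The constants in the first four steps do not depend on $\kappa_0$.
\begin{enumerate}
\item \underline{The upper bound.} By \eqref{eq:jackson}, \eqref{eq:mult} and \eqref{eq:alias},
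\begin{equation}\label{eq:Lbound}
\|L_h(\bv,q)\|_{-1}\lesssim\tnorm{\bv,q},\qquad\|L_h(\bv,q)\|_0\lesssim N\tnorm{\bv,q}.
\end{equation}
Together with \eqref{eq:Ebound} and \eqref{eq:bdry1}, the first inequality gives $\|\mcA(\bv,q)\|_Y\lesssim\tnorm{\bv,q}$.

\item \underline{From the box to $\Omega$.} Write $\bv=(\bv-E\bv)+E\bv$, and similarly for $q$. By \eqref{eq:bulk2} and \eqref{eq:jackson},
\[
\tnorm{\bv,q}\lesssim\|\mcA(\bv,q)\|_Y+\|\bv\|_{H^1(\Omega)}+\|q\|_{L^2(\Omega)}+hN\tnorm{\bv,q}.
\]

\item \underline{The residuals in $\Omega$.} We use \eqref{eq:alias} with $r=1$, followed by \eqref{eq:bulk1} and \eqref{eq:Lbound}, to get
\[
\|\mcL\bv+\nabla q\|_{H^{-1}(\Omega)}\lesssim\|L_h(\bv,q)\|_{H^{-1}(\Omega)}+h\|\bv\|_1\lesssim\|EL_h(\bv,q)\|_{-1}+hN\tnorm{\bv,q}.
\]
In the same way, $\|\nabla\cdot\bv\|_{L^2(\Omega)}\lesssim\|E\nabla\cdot\bv\|_0+hN\|\bv\|_1$.

\item \underline{The boundary values.} By \eqref{eq:bdry1}, $\|\bv\|_{H^{1/2}(\Gamma)}\lesssim|\bv|_X+(hN)^{1/2}\|\bv\|_1$.

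\item \underline{Choice of $\kappa_0$.} Insert steps 3 and 4 into \eqref{eq:wp}, and the result into step 2. This gives
\[
\tnorm{\bv,q}\le C\|\mcA(\bv,q)\|_Y+C(hN)^{1/2}\tnorm{\bv,q}.
\]
Since $hN\le1/\kappa_0$, the last term can be absorbed when $\kappa_0\ge4C^2$.
\end{enumerate}
\end{proof}

\subsection{Error analysis}

From now on we fix $\kappa\ge\kappa_0$ and assume that $\kappa N\le M\le2\kappa N$. Constants may depend on $\kappa$. We compare the discrete solution with the quasi-interpolant
\[
\pi_Nz:=P_NEP_nz.
\]

\begin{prop}\label{prop:approx}
Let $r\ge0$ and $z\in H^r(\IT)$. There is $\tilde z\in H^r(\IT)$ with $\tilde z=z$ in $\Omega$ and $\|\tilde z\|_r\le K_r\|z\|_r$ such that
\begin{equation}\label{eq:approx}
\|\tilde z-\pi_Nz\|_t+\|\pi_Nz-E\pi_Nz\|_t\le K_rN^{t-r}\|z\|_r,\qquad0\le t\le r.
\end{equation}
\end{prop}
\begin{proof}
Let $w:=EP_nz$. Then $\|w\|_r\le K_r\|z\|_r$, and by \eqref{eq:jackson},
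\[
\|w-\pi_Nz\|_t\le K_rN^{t-r}\|z\|_r.
\]
Since $Ew=w$, we have $(I-E)\pi_Nz=(I-E)(\pi_Nz-w)$. This bounds the second term of \eqref{eq:approx}.

We also have $w-P_nz\in Z_h$. Let $z_0$ be the function associated with it by Proposition \ref{prop:close}(i), and set $\tilde z:=z+z_0$. Then
\[
\|\tilde z-w\|_t\le\|z-P_nz\|_t+\|z_0-(w-P_nz)\|_t\le K_rN^{t-r}\|z\|_r.
\]
This bounds the first term, and the case $t=r$ gives the bound on $\|\tilde z\|_r$.
\end{proof}

\begin{thm}\label{thm:error}(Error estimate)
Let Assumption \ref{ass:wp} hold. Let $s>d/2-1$, and let $r\ge s$ with $r>d/2$. If
\[
\Lambda:=\|\bu\|_{H^{s+1}(\Omega)}+\|p\|_{H^s(\Omega)}+\|\ff\|_{H^r(\Omega)}<\infty,
\]
then
\begin{equation}\label{eq:error}
\|\bu-\bu_N\|_{H^1(\Omega)}+\|p-p_N\|_{L^2(\Omega)}\le K_{s,r}\,N^{-s}\Lambda.
\end{equation}
\end{thm}
\begin{proof}
We write $K$ for constants depending on $s$ and $r$. Choose extensions $\bu^e,p^e,\ff^e$ to $\IT$ that realize the norms in $\Lambda$, and set
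\begin{equation}\label{eq:star}
\bv_*:=\pi_N\bu^e,\qquad q_*:=\pi_Np^e.
\end{equation}
Let $\tilde\bu\in[H^{s+1}(\IT)]^d$ and $\tilde p\in H^s(\IT)$ be given by Proposition \ref{prop:approx}. They coincide with $\bu$ and $p$ in $\Omega$, and
\begin{equation}\label{eq:starerr}
\|\tilde\bu-\bv_*\|_1+\|\tilde p-q_*\|_0\le KN^{-s}\Lambda.
\end{equation}
By Theorem \ref{thm:stab} and the minimizing property of $(\bu_N,p_N)$,
\[
\tnorm{\bu_N-\bv_*,p_N-q_*}\lesssim\mathcal J(\bu_N,p_N)^{1/2}+\mathcal J(\bv_*,q_*)^{1/2}\le2\mathcal J(\bv_*,q_*)^{1/2}.
\]
It therefore suffices to prove
\begin{equation}\label{eq:consistency}
\mathcal J(\bv_*,q_*)^{1/2}\le KN^{-s}\Lambda.
\end{equation}
\begin{enumerate}
\item \underline{The momentum residual.} The distribution $z:=\mcL\tilde\bu+\nabla\tilde p-\ff^e$ vanishes in $\Omega$, and $\|z\|_{s-1}\le K\Lambda$. By Proposition \ref{prop:close}(ii) there is $w\in[Z_h]^d$ with $\|z-w\|_{-1}\le Kh^s\Lambda$. Since $E\ff_h=EI_h\ff^e$ and $Ew=0$,
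\[
\|E(L_h(\bv_*,q_*)-\ff_h)\|_{-1}\lesssim\|L_h(\bv_*,q_*)-I_h\ff^e-w\|_{-1}.
\]
The function on the right equals
\[
(I_h\mcL\bv_*-\mcL\bv_*)+\mcL(\bv_*-\tilde\bu)+\nabla(q_*-\tilde p)+(\ff^e-I_h\ff^e)+(z-w).
\]
Each term is bounded in $H^{-1}(\IT)$ by $KN^{-s}\Lambda$. This follows from \eqref{eq:alias}, \eqref{eq:starerr}, \eqref{eq:interp} and the choice of $w$.

\item \underline{The divergence.} The function $\nabla\cdot\tilde\bu\in H^s(\IT)$ vanishes in $\Omega$. Hence there is $w\in Z_h$ with $\|\nabla\cdot\tilde\bu-w\|_0\le Kh^s\Lambda$, and
\[
\|E\nabla\cdot\bv_*\|_0\lesssim\|\nabla\cdot(\bv_*-\tilde\bu)\|_0+\|\nabla\cdot\tilde\bu-w\|_0\le KN^{-s}\Lambda.
\]

\item \underline{The boundary term.} Since $s+1>d/2$, the function $\tilde\bu$ is continuous, and it equals $\bg$ on $\Gamma$. We apply \eqref{eq:bdry2} with $t=\min\{s+1,d\}$, followed by \eqref{eq:approx} and $h\sim N^{-1}$:
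\[
|\bv_*-\bg|_X\le Kh^{-1}\big(\|\bv_*-\tilde\bu\|_0+h^t\|\bv_*-\tilde\bu\|_t\big)\le KN^{-s}\Lambda.
\]

\item \underline{The remaining terms.} We have $|\ell(q_*)|=|\ell(q_*-\tilde p)|\lesssim\|q_*-\tilde p\|_0$. The two stabilization terms are bounded directly by \eqref{eq:approx}.
\end{enumerate}
This proves \eqref{eq:consistency}.
\end{proof}

\begin{cor}\label{cor:spectral}
If $\bu$ and $p$ are smooth up to the boundary, the error in \eqref{eq:error} decays faster than any power of $N$. Suppose in addition that the $A_\alpha$ are Gevrey functions and that $\bu$ and $p$ are restrictions of Gevrey functions. Then there are $C,c,\beta>0$ such that
\[
\|\bu-\bu_N\|_{H^1(\Omega)}+\|p-p_N\|_{L^2(\Omega)}\le C\exp(-cN^\beta).
\]
The hypothesis on $\bu$ and $p$ holds in particular if they are analytic in a neighbourhood of $\bar\Omega$.
\end{cor}
\begin{proof}
The method does not depend on $s$, so the first claim follows from \eqref{eq:error}. Under the Gevrey hypotheses take $r=s\ge d$. Then $K_{s,s}$ and $\Lambda$ are moderate, and the error is at most $(Cs)^{Cs}N^{-s}$. For large $N$ we choose $s=N^{1/C}/(eC)$, which gives the bound $e^{-Cs}$. Finally, an analytic function multiplied by a Gevrey cutoff is a Gevrey function.
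\end{proof}

\begin{rem}
The rate in \eqref{eq:error} is that of best approximation from $V_N$. Only the data $\ff$ need extra smoothness, and only when $s\le d/2$, so that their samples are meaningful. The estimate therefore also applies to solutions with corner singularities, as long as $s>d/2-1$. We have not optimized $\beta$. Geometric convergence should not be expected from a stable method based on equispaced samples, compare \cite{PTK11}.
\end{rem}

\subsection{Solution of the linear system}

We count arithmetic operations. An evaluation of an elementary function, a cutoff function, a coefficient or the data has unit cost, and $\Omega_h$ and $X$ are given.

\begin{thm}\label{thm:cost}
Let Assumption \ref{ass:wp} hold and let $N\ge2$. Expand the pressure in the real orthonormal Fourier basis, and the velocity in the same basis scaled by $\jp k^{-1}$. Then the normal equations of \eqref{eq:method} have a condition number that is bounded independently of $N$. For $0<\epsilon\le1/2$, the conjugate gradient method computes $(\bu_N,p_N)$ with relative error $\epsilon$ in $\tnorm{\cdot}$ using
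\[
O\big(N^d\log^2N\,\log(1/\epsilon)\big)
\]
operations, including the setup.
\end{thm}
\begin{proof}
The basis is orthonormal for $\tnorm{\cdot}$, so the bound on the condition number is \eqref{eq:stab}. Hence $O(\log(1/\epsilon))$ iterations suffice.

For each $j$, the coefficients $a_{j,\nu}$ with $\nu\le M$ are obtained from \eqref{eq:gen} in $O(M^2)$ operations. One uses the binomial series and the recurrences for the exponential and the reciprocal of a power series. All symbols are then tabulated in $O(JM^d)$ operations.

One application of $E$ or its transpose consists of $O(J)$ FFTs and diagonal multiplications, at a cost of $O(M^d\log^2M)$. The operator $L_h$ needs $O(1)$ FFTs. The Sobolev norms are diagonal in the Fourier basis, and $\ell$ has explicit Fourier coefficients.

Each point of $X$ lies on a grid line. On that line $\bv$ is a univariate trigonometric polynomial of degree at most $n$, whose values at the $M$ grid points are known. It can therefore be evaluated exactly in $O(M)$ operations. Since $\#X\lesssim M^{d-1}$, the map $\bv\mapsto\bv|_X$ and its transpose cost $O(M^d)$. Finally, for a family $X'$ of $m$ points,
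\[
\sum_{x,x'\in X'}|v(x)-v(x')|^2=2m\sum_{x\in X'}|v(x)|^2-2\Big|\sum_{x\in X'}v(x)\Big|^2.
\]
The matrix of \eqref{eq:Xnorm} can thus be applied in $O(J\,\#X)$ operations. Since $M\sim N$, the claim follows.
\end{proof}

\begin{rem}
The accuracy \eqref{eq:error} is reached in $O(N^d\log^3N)$ operations. Under the Gevrey hypotheses of Corollary \ref{cor:spectral}, an error $\epsilon$ is reached at a cost that is polynomial in $\log(1/\epsilon)$. By \eqref{eq:stab}, perturbations $\delta\ff_h$ and $\delta\bg$ of the samples change the solution by at most $C(\|\delta\ff_h\|_0+|\delta\bg|_X)$ in $\tnorm{\cdot}$.
\end{rem}

\section{Application to the Navier--Stokes equations}

Let $d\in\{2,3\}$ and $\nu>0$, and replace the first equation of \eqref{eq:model} by
\[
-\nu\Delta\bu+(\bu\cdot\nabla)\bu+\nabla p=\ff.
\]
As in \cite{BRR80} we consider a nonsingular solution. This means that \eqref{eq:wp} holds with $\mcL\bv$ replaced by $-\nu\Delta\bv+(\bu\cdot\nabla)\bv+(\bv\cdot\nabla)\bu$. In \eqref{eq:method} we replace $L_h(\bv,q)$ by $-\nu\Delta\bv+(\bv\cdot\nabla)\bv+\nabla q$, which belongs to $[V_{2N}]^d\subset[V_n]^d$. The resulting functional is denoted by $\mathcal J_{NS}=\|\mcF\|_Y^2$.

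\begin{thm}\label{thm:NS}
Let $(\bu,p)$ be a nonsingular solution with the regularity required in Theorem \ref{thm:error}, and let $x_*=(\bv_*,q_*)$ be defined by \eqref{eq:star}. For every sufficiently large fixed $\kappa$ there are $\rho,N_0,C>0$ such that the following holds for $N\ge N_0$. The functional $\mathcal J_{NS}$ has exactly one stationary point $(\bu_N,p_N)$ in the ball $\{x\in W_N:\tnorm{x-x_*}<\rho\}$. It is the minimizer in this ball, and
\[
\|\bu-\bu_N\|_{H^1(\Omega)}+\|p-p_N\|_{L^2(\Omega)}\le CN^{-s}.
\]
Gradient descent in the norm $\tnorm{\cdot}$, with a small fixed step and started within distance $\rho/2$ of $x_*$, converges linearly at a rate independent of $N$. Each step costs $O(N^d\log^2N)$ operations.
\end{thm}
\begin{proof}
Constants may depend on the solution. Both on $\IT$ and on $\Omega$, the embedding $H^1\subset L^4$ gives
\begin{equation}\label{eq:bil}
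\|(\bv\cdot\nabla)\bv'\|_{H^{-1}}\lesssim\|\bv\|_{H^1}\|\bv'\|_{H^1}.
\end{equation}
Since $s+1>d/2$, the product $(\tilde\bu\cdot\nabla)\tilde\bu$ is bounded in $H^s(\IT)$. By \eqref{eq:bil} and \eqref{eq:starerr}, it differs from $(\bv_*\cdot\nabla)\bv_*$ by $O(N^{-s})$ in $H^{-1}(\IT)$. We include this product in the distribution $z$ in the proof of \eqref{eq:consistency} and obtain $\|\mcF(x_*)\|_Y\lesssim N^{-s}$.

The derivative $\mcF'(x_*)$ is the operator $\mcA$ for the linearization at $\bv_*$, without aliasing error. We have $\|\bv_*\|_1\lesssim\|\bu^e\|_1$ independently of $\kappa$, so \eqref{eq:Lbound} holds by \eqref{eq:bil} and \eqref{eq:jackson}. Moreover $\|\bv_*-\bu\|_{H^1(\Omega)}\lesssim N^{-s}$. For large $N$, therefore, \eqref{eq:wp} holds for this linearization with a uniform constant. The proof of Theorem \ref{thm:stab} now gives $\|\mcF'(x_*)y\|_Y\sim\tnorm y$ for $y\in W_N$.

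The second derivative $\mcF''$ is constant, and it is uniformly bounded by \eqref{eq:bil}. For $\tnorm{x-x_*}\le\rho\le1$ it follows that
\[
\tfrac12\mathcal J_{NS}''(x)[y,y]=\|\mcF'(x)y\|_Y^2+(\mcF(x),\mcF''[y,y])_Y\ge\big(c-C\rho-CN^{-s}\big)\tnorm y^2,
\]
and $\mathcal J_{NS}''$ is uniformly bounded above. Fix $\rho$ small and then $N_0$ large. Then $\mathcal J_{NS}$ is uniformly convex on the closed ball, and its gradient at $x_*$ is $O(N^{-s})$. Its minimizer $x_N$ therefore satisfies $\tnorm{x_N-x_*}\le CN^{-s}\le\rho/4$, and it is the only stationary point. The error bound follows from \eqref{eq:starerr}. The gradient step is a contraction on the ball of radius $3\rho/4$ about $x_N$, and its cost is estimated as in Theorem \ref{thm:cost}.
\end{proof}

\section{Conclusions}

We have shown that spectral accuracy, a bounded condition number and a cost within logarithmic factors of the FFT can be obtained together on an embedded Lipschitz domain, from point values of the data. A single discrete extension operator provides both the norm for the residual and the stabilization outside the domain. The results are theoretical. We have not computed the threshold $\kappa_0$, which depends on the geometry and on the constant in \eqref{eq:wp}, and we report no numerical experiments. The velocity is divergence free only up to the discretization error. Traction conditions and time dependent problems are natural subjects for further work.

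\section*{Appendix}

\subsection*{Proof of Estimate \eqref{eq:symbol}}

For $\operatorname{Re}z\ge0$ write $z^{1/2}=\rho e^{i\phi}$ with $|\phi|\le\pi/4$. Then
\[
z^{1/2}-z^{-1/2}=(\rho-\rho^{-1})\cos\phi+i(\rho+\rho^{-1})\sin\phi.
\]
If the real part vanishes, then $\rho=1$ and the imaginary part has modulus at most $\sqrt2<\pi$. Hence $A$ has no poles in the closed right half-plane. Since $A(z)+A(1/z)=1$, we have there
\[
|A(z)|\lesssim\exp(-|z|^{1/2}/2),\qquad|1-A(z)|\lesssim\exp(-|z|^{-1/2}/2).
\]
Set $a_j(\xi):=A(2^{-j}M(1-e^{i\xi}))$ and $\varrho(\xi):=1+M|1-e^{i\xi}|$. It follows that, with $K_m\le C(Cm)^{2m}$ for $m\ge1$,
\begin{equation}\label{eq:aj}
|a_j|\lesssim1,\qquad|1-a_j|\le K_m(2^{-j}\varrho)^m,\qquad|a_j|\le K_m(2^{-j}\varrho)^{-m}.
\end{equation}
The function of $y$ in \eqref{eq:gen} is holomorphic in the unit disc and continuous on its closure. The Fourier coefficients of $a_j$ are therefore $a_{j,\nu}$ for $\nu\ge0$ and zero for $\nu<0$. Writing $\zeta(\tau)=\int\hat\zeta(\eta)e^{2\pi i\tau\eta}\,\mbox{d}\eta$ and comparing Fourier coefficients, we obtain
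\[
\alpha_j(\xi)=\int_\IR\hat\zeta(\eta)\,a_j(\xi+2\pi h\eta)\,\mbox{d}\eta,\qquad\int_\IR\hat\zeta(\eta)\,\mbox{d}\eta=1.
\]
The quotient $\varrho(\xi+2\pi h\eta)/\varrho(\xi)$ lies between $(1+2\pi|\eta|)^{-1}$ and $1+2\pi|\eta|$. Thus $\alpha_j$ also satisfies \eqref{eq:aj}, with $K_m$ multiplied by $\int|\hat\zeta(\eta)|(1+2\pi|\eta|)^m\,\mbox{d}\eta$.

Fix $i$ and omit it from the notation. We claim that
\[
\max_e\varrho(2\pi h\,k\cdot b_e)\sim\jp k\qquad\mbox{for }|k|_\infty\le n.
\]
The upper bound is clear. For the lower bound, let $k'\in[-n,n]^d$ be congruent to $B^Tk$ modulo $M$. Then $\varrho(2\pi h\,k\cdot b_e)\ge1+4|k'_e|$. Since $B$ is unimodular, $B^{-T}k'$ is an integer vector congruent to $k$. As $k$ is the smallest such vector, $|k|\le|B^{-T}k'|\lesssim|k'|$, which proves the claim.

We conclude that, for $0\le j<J$,
\[
|S_j(k)|\lesssim1,\qquad|1-S_j(k)|\le K_m(2^{-j}\jp k)^m,\qquad|S_j(k)|\le K_m(2^{-j}\jp k)^{-m}.
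\]
The same bounds hold for $j=J$, since $\jp k\lesssim2^J$, and for $j=-1$, since $\jp k\ge1$. The polynomials $a-b$ and $\psi(a,b)$ vanish at both $(0,0)$ and $(1,1)$, and they are Lipschitz on bounded sets. This gives \eqref{eq:symbol}.

\subsection*{Proof of Proposition \ref{prop:close}}

Let $m:=\lceil r\rceil+d+2$. If $2mh>\delta$, then $1\le(2m/\delta)^{r-t}h^{r-t}$, and we may take $z=0$ in (i) and $w=0$ in (ii). Assume therefore that $2mh\le\delta$. We use a one-sided version of the smoothing kernels of \cite{KTW70}.

Let $c(y)$ be the Taylor polynomial of degree $m-1$ of $(\log(1+y)/y)^m$ at $y=0$, and set
\[
\mu(\xi):=c(e^{i\xi}-1)\Big(\frac{e^{i\xi}-1}{i\xi}\Big)^m=\int_\IR\omega(\tau)e^{i\xi\tau}\,\mbox{d}\tau.
\]
The kernel $\omega$ is a real combination of the translates by $0,\dots,m-1$ of the B-spline of order $m$ on $[0,m]$. It is therefore supported in $[0,2m]$. Cauchy's estimates on $|y|=3/4$ give $|c(y)|\le C^m$ for $|y|\le2$, and $|\mu(\xi)-1|\le C^m|\xi|^m$ for $|\xi|\le1/2$. The first of these bounds implies $|\mu(\xi)|\le C^m\jp\xi^{-m}$ on $\IR$. Consequently, for $\xi$ in any fixed bounded interval and $l\in\IZ$,
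\begin{equation}\label{eq:SF1}
|\mu(\xi+2\pi l)-\delta_{l0}|\le C^m|\xi|^m\jp l^{-m}.
\end{equation}
For $l\ne0$ and $|\xi|\le\pi$ this follows from the formula for $\mu$. For $l=0$ and $|\xi|\le1/2$ it was just shown, and in the remaining cases it follows from the decay of $\mu$.

Define
\[
(\mcK_iz)(x):=\int_{\IR^d}\omega(\tau_1)\cdots\omega(\tau_d)\,z(x+hB_i\tau)\,\mbox{d}\tau.
\]
The value $(\mcK_iz)(x)$ depends only on $z$ in $x+C_i$. The symbol of $\mcK_i$ is $\sigma_i(k)=\prod_e\mu(2\pi h\,k\cdot b_{i,e})$. For $l\ne0$ we apply \eqref{eq:SF1} to the factor for which $|l\cdot b_{i,e}|$ is largest, and for $l=0$ we apply it to each factor. This yields
\begin{equation}\label{eq:SF}
|\sigma_i(k+lM)-\delta_{l0}|\le C^m(h\jp k)^m\jp l^{-m},\qquad|k|_\infty\le n,\ l\in\IZ^d.
\end{equation}
We have $h\jp k\lesssim1$, and $h\jp{k+lM}\sim\jp l$ for $l\ne0$. Also $m\ge\max\{r-t,\,|t|+d,\,|r|+d\}$. Treating $l=0$ and $l\ne0$ separately, we deduce from \eqref{eq:SF} that
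\begin{align}
\jp{k+lM}^t\,|\sigma_i(k+lM)-\delta_{l0}|&\le C^mh^{r-t}\jp k^r\jp l^{-d},\label{eq:w1}\\
\jp k^t\,|\sigma_i(k+lM)-\delta_{l0}|&\le C^mh^{r-t}\jp{k+lM}^r\jp l^{-d}.\label{eq:w2}
\end{align}

To prove (i), let $R_iw:=\mcK_i\big(h^d\sum_{x\in G_h}w(x)\delta_x\big)$. Its Fourier coefficient at $k+lM$ is $\sigma_i(k+lM)\hat w_k$. By \eqref{eq:w1},
\[
\|R_iw-w\|_t\le C^mh^{r-t}\|w\|_r.
\]
Since $w\in Z_h$, \eqref{eq:cone} shows that $R_iw$ vanishes on $\Omega\cap\operatorname{supp}\theta_i$. Hence
\[
z:=w+\sum_i\theta_i(R_iw-w)
\]
vanishes in $\Omega$, and the required bound follows from \eqref{eq:mult}.

To prove (ii), note that $\mcK_iz$ has an absolutely convergent Fourier series. The coefficient of $I_h\mcK_iz-P_nz$ at $k$ is
\[
\sum_l\big(\sigma_i(k+lM)-\delta_{l0}\big)\hat z_{k+lM}.
\]
By \eqref{eq:w2} and the Cauchy--Schwarz inequality, $\|I_h\mcK_iz-P_nz\|_t\le C^mh^{r-t}\|z\|_r$. By \eqref{eq:cone}, $\mcK_iz$ vanishes on $\Omega\cap\operatorname{supp}\theta_i$. Hence
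\[
w:=P_nz+\sum_iI_h\big(\theta_i(I_h\mcK_iz-P_nz)\big)
\]
belongs to $Z_h$, and the required bound follows from \eqref{eq:mult} and \eqref{eq:jackson}. \hfill$\Box$

\end{document}
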